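\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,indentfirst}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\check{\mathrm R}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\A}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\title{Yang--Baxter solutions of arbitrary genus\\ without roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which algebraic curves can carry a regular solution of the quantum Yang--Baxter equation, and whether genus greater than one requires a root of unity, as it does in the chiral Potts model. From the map that sends two spectral parameters to the R-matrix weights we extract an Abelian variety. It cannot be made smaller by gauge transformations, by changes of variables, or by embedding the solution in a larger one. We show that the Jacobian of every compact Riemann surface arises in this way. We also build, from the weights of the Hubbard model, solutions with a continuous coupling and a classical limit whose Abelian variety is simple and of arbitrarily large dimension.
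\end{abstract}

\centerline{Keywords: Yang--Baxter equation, higher genus, Hubbard model}

\section{Introduction}

A solvable vertex model is specified by a finite-dimensional space $W$ and an operator $\R(a,b)$ on $W\otimes W$ that satisfies the Yang--Baxter equation,
\begin{equation}\label{YB}
\R_{12}(b,c)\,\R_{23}(a,c)\,\R_{12}(a,b)=\R_{23}(a,b)\,\R_{12}(a,c)\,\R_{23}(b,c).
\end{equation}
We take the spectral parameters on a smooth irreducible quasi-projective complex variety $X$, and $\R$ rational on $X\times X$. The solution is \emph{regular} if it is defined along the diagonal and $\R(a,a)=1$. This is the condition that produces a spin chain with nearest neighbour interactions.

In the most familiar models $X$ is a rational or an elliptic curve \cite{BAX,BEL}. Krichever explained this for generic two-state models \cite{KRI}. Belavin and Drinfeld proved that no other curves occur for nondegenerate classical $r$-matrices of simple Lie algebras, even without the difference property \cite{BD,ABE}. For recent progress on solutions with the difference property see \cite{SSI,ELL}.

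Higher genus first appeared in the chiral Potts model \cite{CP}, and Atiyah speculated that more general curves should carry solutions too \cite{ATI}. The chiral Potts model and its generalizations come from cyclic representations of quantum groups at a root of unity \cite{BS,BKMS,TAR}. Their deformation parameter is frozen, so they lie outside the theory of solutions with a classical limit \cite{CWY}. Some further examples are known in genus five \cite{MAR5}. Fay's identity provides free-fermion weights on any curve \cite{KOR,FOC}, but these change from one face of the lattice to the next and do not solve Eq.~(\ref{YB}). Two questions have therefore remained open, as far as we know. Which curves can carry a solution of Eq.~(\ref{YB})? Is unbounded genus possible away from roots of unity, with a continuous coupling and a classical limit?

These questions need a careful formulation. Take two lines of the rational six-vertex model as a single line, and force their two rapidities to lie on a plane curve. This gives a solution of any genus, but the genus disappears when the constraint is released. We need a measure of genus that survives every such enlargement.

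We obtain one from an idea of Martins \cite{MAR}. He proposed to study the rational map from $X\times X$ to the projective space of R-matrix weights, and found that for Shastry's R-matrix of the Hubbard model \cite{SHA} its image is birational to a product of two isogenous elliptic curves. We use the same map to attach an Abelian variety $\A(\R)$ to any regular solution. If $\R$ is derived from another regular solution by restriction, change of variables, gauge transformation or twist, then $\A(\R)$ is an isogeny factor of the Abelian variety of that solution. In this paper we prove the following two statements.

\begin{itemize}
\item[(I)] \emph{For every compact Riemann surface $C$ of genus $g\ge1$ there is a regular solution on a curve, with $\dim W=2^{g+1}$, such that $\A(\R)$ is isogenous to $\Jac(C)$.}

\item[(II)] \emph{Let $f$ be a monic polynomial of degree $2g+2\ge4$ with simple roots. For all but finitely many $\eta\in\mathbb C$ there is a regular $\mathrm{SL}_2\times\mathrm{SL}_2$ invariant solution on a curve, with $\dim W=4^{g+2}$, built from Hubbard weights with coupling $\eta$. In a suitable basis and local coordinate it has the classical limit $\R=\Pi+O(\eta)$, where $\Pi$ is the graded permutation. For very general $(f,\eta)$, the variety $\A(\R)$ is simple of dimension $2g+1$ and is isogenous to the Jacobian of}
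\begin{equation}\label{Ceta}
C_\eta:\quad y^2=f(u)f(u+\eta).
\end{equation}
\end{itemize}

Every Abelian variety is a quotient of a Jacobian, so by (I) every Abelian variety occurs as an isogeny factor. The solutions in (I) are free-fermionic. Those in (II) are made of interacting weights, and for very general $(f,\eta)$ they cannot be derived from any regular solution parametrized by curves of genus at most $2g$, in any number of variables. Neither construction involves a root of unity.

In the next section we define $\A(\R)$. In section \ref{S3} we show that the Hubbard weights satisfy the Yang--Baxter relation on a larger parameter space than the usual one. In section \ref{S4} we uniformize these weights by theta functions of genus $g$. In section \ref{S5} we assemble them into vertex models and prove (I) and (II). Section \ref{S6} contains our conclusions, and two appendices give the technical proofs.

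\section{The Abelian variety of an R-matrix}\label{S2}

Following \cite{MAR}, we consider the map given by the weights of a regular solution,
\begin{equation}\label{map}
\varphi:\ X\times X\longrightarrow\mathbb P\big(\End(W\otimes W)\big),\qquad (a,b)\longmapsto[\R(a,b)].
\end{equation}
At first sight it is only rational. In Appendix B we show that regularity forces $\varphi$ to be defined at every point of $X\times X$.

We recall how a line bundle $\mathcal L$ on $X\times X$ defines a homomorphism \cite{BL}. Let $\bar X$ be a smooth compactification, and write $\Alb(X)$ and $\Pic^0(X)$ for its Albanese and Picard varieties. Extend $\mathcal L$ to $\bar X\times\bar X$ and restrict it to the fibres $\{a\}\times\bar X$. This gives a map from $\bar X$ to $\Pic(\bar X)$, and hence a homomorphism
\begin{equation}
h(\mathcal L):\ \Alb(X)\longrightarrow\Pic^0(X),
\end{equation}
which is additive in $\mathcal L$. A prime divisor that does not dominate both factors contributes zero. Thus $h(\mathcal L)$ does not depend on the extension, and it is unchanged when $X$ is shrunk. The diagonal of a curve gives the identity of its Jacobian. For morphisms $\pi_1,\pi_2:X'\to X$ we have
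\begin{equation}\label{funct}
h\big((\pi_1\times\pi_2)^*\mathcal L\big)=\pi_2^*\,h(\mathcal L)\,\pi_{1*}.
\end{equation}
We now define
\begin{equation}
h_{\R}=h\big(\varphi^*\mathcal O(1)\big),\qquad \A(\R)=\text{image of }h_{\R}.
\end{equation}

We say that $\R$ is \emph{derived} from a regular solution $\R^0$ on $Y$ if there are a smooth irreducible variety $X'$, a dominant morphism $\nu:X'\to X$ and a morphism $\pi:X'\to Y$ such that
\begin{equation}\label{derived}
\R(\nu a,\nu b)\ \propto\ G_1(a,b)\,\R^0(\pi a,\pi b)\,G_2(a,b).
\end{equation}
Here the matrices $G_1,G_2$ are regular and invertible on all of $X'\times X'$, and the scalar factor is arbitrary. This covers restriction to a subvariety, changes of variables, gauge transformations and twists. It also covers the case in which $\pi$ and the gauge factors, each depending on one spectral parameter, are only locally holomorphic. One then takes for $X'$ the smooth part of the Zariski closure of their graph.

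Both maps (\ref{map}) are morphisms, so Eq.~(\ref{derived}) identifies the two pull-backs of $\mathcal O(1)$ to $X'\times X'$. By Eq.~(\ref{funct}),
\begin{equation}
\nu^*h_{\R}\,\nu_*=\pi^*h_{\R^0}\,\pi_*.
\end{equation}
Since $\nu_*$ is surjective and $\nu^*$ has finite kernel, \emph{$\A(\R)$ is an isogeny factor of $\A(\R^0)$, and hence of $\Alb(Y)$.}

In particular, if $Y$ is dominated by a product of curves of genus at most $n$, every simple factor of $\A(\R)$ has dimension at most $n$. Rational, trigonometric and elliptic weights in any number of variables correspond to $n\le1$. The constrained six-vertex model of the introduction has $\A=0$.

\section{Hubbard weights and local relations}\label{S3}

Fix a coupling $\eta$. A \emph{site} is a triple $(\xi,\zeta,u)$, where $\xi=(1,x)$ is a row vector, $\zeta\in\mathbb C^2$ is a column vector with $\xi\zeta=\eta$, and $u\in\mathbb C$. To a row of sites we attach an upper triangular matrix $A$ and a lower triangular matrix $B$,
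\begin{equation}
A_{ii}=B_{ii}=u_i,\qquad A_{ij}=-\xi_i\zeta_j,\quad B_{ji}=\xi_j\zeta_i\quad(i<j).
\end{equation}
Thus $B-A+\eta$ is the matrix $(\xi_i\zeta_j)$.

For two sites put $v=u_1-u_2$, $\lambda=\xi_1\zeta_2$, $\mu=\xi_2\zeta_1$, and
\begin{equation}\label{M}
M=\begin{pmatrix}\dfrac{\mu}{\mu-v}&\dfrac{-v}{\mu-v}\\[3mm]\dfrac{-v}{\lambda-v}&\dfrac{\lambda}{\lambda-v}\end{pmatrix},
\qquad d=\det M,\qquad \kappa=\frac{2v}{\lambda\mu-v^2}.
\end{equation}
The \emph{exchange} of the two sites is the map
\begin{equation}\label{exch}
\begin{pmatrix}\xi_1'\\ \xi_2'\end{pmatrix}=M\begin{pmatrix}\xi_1\\ \xi_2\end{pmatrix},\qquad
(\zeta_1',\zeta_2')=(\zeta_1,\zeta_2)M^{-1},\qquad (u_1',u_2')=(u_2,u_1).
\end{equation}
It is a form of the refactorization map known from matrix solitons \cite{GV}.

The rows of $M$ sum to one, so the $\xi_i'$ have first component one. The second row of $M$ is a left eigenvector of $A$ with eigenvalue $u_1$, and the first is a left eigenvector of $B$ with eigenvalue $u_2$. Hence $MAM^{-1}$ is upper triangular and $MBM^{-1}$ is lower triangular, both with diagonal $(u_2,u_1)$. The matrix $(\xi_i\zeta_j)$ is also conjugated by $M$. It follows that $\xi_i'\zeta_i'=\eta$ and
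\begin{equation}\label{conj}
A'=MAM^{-1},\qquad B'=MBM^{-1}.
\end{equation}
For neighbouring sites in a longer row, Eq.~(\ref{conj}) holds with $M$ replaced by $1\oplus M\oplus1$, because the off-diagonal blocks transform by Eq.~(\ref{exch}).

We next attach an operator to the exchange. Let $V$ have an even basis $\phi_1,\phi_2$ and an odd basis $\psi_1,\psi_2$. These are doublets of the two factors of $\mathrm G=\mathrm{SL}_2\times\mathrm{SL}_2$. Omitting tensor signs, put $\Phi=\phi_1\phi_2-\phi_2\phi_1$ and $\Psi=\psi_1\psi_2-\psi_2\psi_1$. We define a $\mathrm G$-invariant operator $\check r$ on $V\otimes V$ by
\begin{equation}\label{r}
\check r=\begin{cases}
1&\text{on symmetric tensors in the }\phi_\alpha,\\
d&\text{on symmetric tensors in the }\psi_\beta,\\
M&\text{in each basis }(\psi_\beta\phi_\alpha,\ \phi_\alpha\psi_\beta),\\
N&\text{in the basis }(\Phi,\Psi),
\end{cases}
\end{equation}
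where
\begin{equation}\label{N}
N=\begin{pmatrix}1+\kappa(v+\eta)&-\kappa\det(\zeta_1,\zeta_2)\\ \kappa\,d\det(\xi_1,\xi_2)&d\,[1+\kappa(v-\eta)]\end{pmatrix}.
\end{equation}

For $w\in\mathbb C^2$, each site carries the supercharges
\begin{equation}\label{Q}
Q_{\alpha\beta}(w)\phi_\gamma=(\xi w)\,\epsilon_{\alpha\gamma}\,\psi_\beta,\qquad
Q_{\alpha\beta}(w)\psi_\gamma=\det(\zeta,w)\,\epsilon_{\beta\gamma}\,\phi_\alpha,
\end{equation}
with $\epsilon$ antisymmetric and $\epsilon_{12}=1$. On a row we add the supercharges of the sites, with a minus sign for each odd vector standing to the left. In Appendix A we check that
\begin{equation}\label{inter}
\check r\,Q_{\alpha\beta}(w)=Q'_{\alpha\beta}(w)\,\check r ,
\end{equation}
where $Q'$ refers to the exchanged sites. Since $\check r$ preserves parity, the same holds inside any row.

Thus $\check r$ is Beisert's intertwiner for centrally extended $\mathrm{su}(2|2)$ \cite{BEI}, which is equivalent to Shastry's R-matrix \cite{BEI1,MM}. In those works the parameters of all the sites are tied to one elliptic curve. We show that this restriction is unnecessary: \emph{for a generic row of sites, the result of a sequence of exchanges and the product of the corresponding operators $\check r$ depend only on the permutation performed.}

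Distant exchanges commute, so it suffices to treat three sites. All compositions are defined generically, since they are defined when the sites have equal $\xi$, equal $\zeta$ and generic $u_i$.

Let $M_1$ and $M_2$ be the $3\times3$ matrices accumulated along two sequences with the same permutation. By Eq.~(\ref{conj}), $M_1M_2^{-1}$ conjugates an upper triangular matrix into another one with the same diagonal. The $u_i$ are distinct, so $M_1M_2^{-1}$ is upper triangular. Using $B$ we see that it is also lower triangular. Its rows sum to one, and therefore $M_1=M_2$.

Consequently the final sites agree, and so do the two products of the factors $d$. The two products of operators $\check r$ then agree on $\phi_1\phi_1\phi_1$ and on $\psi_1\psi_1\psi_1$. They commute with $\mathrm G$ and intertwine the same supercharges. It remains to show that these two vectors generate $V^{\otimes3}$ under $\mathrm G$ and the supercharges. This reduction to two vectors is Beisert's \cite{BEI1}.

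Generation is a Zariski open condition on the affine space of all triples of sites and all $\eta$, so one example is enough. Take $\eta=0$ and $\zeta_i=(x_i,-1)^t$. Then $\det(\zeta_i,w)=\xi_iw$, and
\begin{equation}
Q_{\alpha\beta}(w)=\sum_{i=1}^3(\xi_iw)\,\Gamma^{i}_{\alpha\beta},\qquad
\{\Gamma^i_{\alpha\beta},\Gamma^j_{\gamma\delta}\}=-\delta_{ij}\,\epsilon_{\alpha\gamma}\epsilon_{\beta\delta}.
\end{equation}
The $\Gamma^i_{\alpha\beta}$ make $V^{\otimes3}$ the spinor module of $\mathbb C^4\otimes\mathbb C^3$. The supercharges span the product of $\mathbb C^4$ with the plane generated by $(1,1,1)$ and $(x_1,x_2,x_3)$. For generic $x_i$ this plane is nondegenerate, and a rotation in $\mathrm{SO}_3$ takes it to the plane of the first two coordinates.

The spinor lift of the rotation commutes with $\mathrm G$. It therefore preserves the lines of our two vectors, each of which is a full weight space. After the rotation the supercharges generate $\End(V\otimes V)\otimes1$. From the two vectors we obtain $V\otimes V\otimes\phi_1$ and $V\otimes V\otimes\psi_1$, and $\mathrm G$ supplies the rest. This proves the claim. Being an identity of rational functions, it holds wherever the denominators in Eq.~(\ref{M}) do not vanish.

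\section{Uniformization by theta functions}\label{S4}

Let $C$ be a compact Riemann surface of genus $g\ge1$ with a base point $o$. Let $\theta$ be its Riemann theta function and $E(z,w)\sim z-w$ its prime form. Fix a general $e\in\mathbb C^g$. A \emph{height} is a divisor $\Delta=\sum n_jz_j$ of degree zero away from $o$. To it we attach the Szeg\H o kernel
\begin{equation}\label{S}
S_\Delta(z,w)=\frac{\theta(e+\Delta+z-w)}{\theta(e+\Delta)\,E(z,w)}\prod_j\left[\frac{E(z,z_j)}{E(w,z_j)}\right]^{n_j},
\end{equation}
where a divisor inside $\theta$ stands for its Abel image. The kernel does not depend on the lifts of the $z_j$ to the universal cover. For a meromorphic function $F$, Abel's theorem gives
\begin{equation}\label{period}
S_{\Delta+\operatorname{div}F}(z,w)=S_\Delta(z,w)\,F(z)/F(w).
\end{equation}

A \emph{rapidity} is a pair $a=(P^-,P^+)$ of distinct points other than $o$. We also write $a$ for the divisor $P^+-P^-$. Fay's trisecant identity \cite{FAY} states that
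\begin{equation}\label{fay}
S_{\Delta+a}(z,w)=S_\Delta(z,w)-\zeta(z)\,\xi(w),
\end{equation}
with
\begin{equation}\label{xizeta}
\xi(w)=\frac{S_\Delta(P^+,w)}{S_\Delta(P^+,o)},\qquad
\zeta(z)=\frac{S_\Delta(z,P^-)\,S_\Delta(P^+,o)}{S_\Delta(P^+,P^-)}.
\end{equation}
For a row $a_1,\dots,a_n$ at height $\Delta$, we compute $\xi_k$ and $\zeta_k$ from $a_k$ at height $\Delta+a_1+\dots+a_{k-1}$.

Interchanging two neighbouring rapidities changes only their own $\xi$ and $\zeta$. To find the change for the row $a_1,a_2$, put
\begin{equation}
p=\frac{S_\Delta(P_2^+,P_1^-)\,S_\Delta(P_1^+,o)}{S_\Delta(P_1^+,P_1^-)\,S_\Delta(P_2^+,o)},
\end{equation}
and let $q$ be the same expression with $1$ and $2$ interchanged. Let primes refer to the row $a_2,a_1$. Eq.~(\ref{fay}) gives $(1-p)\xi_2=\xi_1'-p\,\xi_1$ and $(1-q)\xi_2'=\xi_1-q\,\xi_1'$. It also shows that $\zeta_1\xi_1+\zeta_2\xi_2=\zeta_1'\xi_1'+\zeta_2'\xi_2'$. For generic rapidities the $\xi_k$ of a row are linearly independent, because $\xi_k$ is the first of them with a pole at $P_k^+$. Hence the $\xi_k$ and $\zeta_k$ transform as in Eq.~(\ref{exch}), with
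\begin{equation}\label{Mpq}
M=\begin{pmatrix}p&1-p\\[1mm] \dfrac{1-pq}{1-q}&q\,d\end{pmatrix},\qquad d=\det M=-\frac{1-p}{1-q}.
\end{equation}
We now distinguish two cases.

\medskip
\noindent$\bullet$ Case I: an arbitrary curve.

Here we replace $V$ by the span of $\phi_1,\psi_1$, and define $\check r(\Delta;a_1,a_2)$ by the first three lines of Eq.~(\ref{r}). When $V^{\otimes n}$ is identified with the exterior algebra of $\mathbb C^n$, this is the operator induced by $1\oplus M\oplus1$. A product of such matrices is the transition matrix between the bases $\xi_k$ of the initial and the final row. Products of the operators $\check r$ therefore depend only on the permutation.

\medskip
\noindent$\bullet$ Case II: a hyperelliptic curve.

Let $C$ be $y^2=f(u)$, with involution $\iota$ and points at infinity $o=\infty_+$ and $\infty_-$. Fix $\eta\neq0$. We restrict the rapidities to the curve
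\begin{equation}\label{T}
T:\quad u(P^+)-u(P^-)=\eta .
\end{equation}
We keep $P^\pm$ away from the branch points, and both $P^\pm$ and the heights away from $\infty_\pm$. For a rational curve with $u=x+1/x$, Eq.~(\ref{T}) is the usual elliptic curve of the Hubbard model, with $\eta=\mathrm i\,\mathrm U$ \cite{BEI,MAR}.

Use $1/u$ as the local coordinate at $\infty_\pm$. The residues of the differential $u(t)S_\Delta(z,t)S_\Delta(t,w)$ in $t$ add up to zero, so
\begin{equation}\label{res}
[u(z)-u(w)]\,S_\Delta(z,w)=\sum_\pm S_\Delta(z,\infty_\pm)\,S_\Delta(\infty_\pm,w).
\end{equation}
We evaluate $\xi$ and $\zeta$ at $(\infty_+,\infty_-)$ to obtain a row and a column vector, and we set $u_k=u(P_k^-)$. Eq.~(\ref{res}) gives
\begin{equation}
\xi_k\zeta_k=\eta,\qquad \xi_1'\zeta_1=(\eta-v)\,p,\qquad \xi_1\zeta_1'=(\eta+v)\,q .
\end{equation}
The first relation says that $(\xi_k,\zeta_k,u_k)$ is a site. In the other two we substitute $\xi_1'=p\,\xi_1+(1-p)\xi_2$ and $\zeta_1'=q\,\zeta_1+\frac{1-pq}{1-p}\zeta_2$, and find
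\begin{equation}\label{kappa}
\mu=-\frac{vp}{1-p},\qquad \lambda=\frac{vq(1-p)}{1-pq},\qquad \kappa=-\frac{2(1-pq)}{v}.
\end{equation}
With these values the matrices (\ref{M}) and (\ref{Mpq}) coincide, and the denominators in Eq.~(\ref{M}) are generically nonzero. Interchanging two rapidities is thus the exchange of section \ref{S3}. We define $\check r(\Delta;a_1,a_2)$ by Eq.~(\ref{r}), and its products again depend only on the permutation.

\medskip
In both cases the weights are single-valued meromorphic functions of the points involved, so they are rational. We need their poles. Eq.~(\ref{fay}) gives
\begin{equation}
1-p=\frac{S_{\Delta+a_1}(P_2^+,o)}{S_\Delta(P_2^+,o)},\qquad
1-pq=\frac{S_{\Delta+a_1}(P_2^+,P_2^-)}{S_\Delta(P_2^+,P_2^-)},
\end{equation}
and similarly for $1-q$. Write $E_{+-}=E(P_1^+,P_2^-)$, and likewise for the other signs. Let $\doteq$ denote equality, entry by entry, up to factors that are holomorphic and nonzero wherever the finitely many theta functions $\theta(e+\Delta+\cdots)$ involved do not vanish. Then
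\begin{equation}\label{fact}
M\doteq\frac1{E_{-+}}\begin{pmatrix}1&E_{++}\\E_{--}&1\end{pmatrix},\qquad
d\doteq\frac{E_{+-}}{E_{-+}},\qquad
\kappa\doteq\frac{E_{++}E_{--}}{v\,E_{+-}E_{-+}} .
\end{equation}

We work away from the zeros of those theta functions. In Case I the only pole is at $E_{-+}=0$. In Case II the vectors $\xi_k,\zeta_k,\xi_k',\zeta_k'$ are holomorphic, and we must examine $N$ on three loci.
\begin{itemize}
\item[--] At $E_{+-}=0$, both $d$ and $v+\eta$ vanish. Since $\det(\zeta_1,\zeta_2)=d\det(\zeta_1',\zeta_2')$, the matrix $N$ has no pole.
\item[--] At $E_{-+}=0$, the factor $v-\eta$ vanishes. Since $d\det(\xi_1,\xi_2)=\det(\xi_1',\xi_2')$, the pole of $N$ is at most simple.
\item[--] At $v=0$, the numerator of $\kappa$ vanishes unless $a_2=\sigma a_1$, where $\sigma(P^-,P^+)=(\iota P^-,\iota P^+)$. On that component $N$ has a simple pole, attained by $N_{11}$.
\end{itemize}
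The polar divisor of $\check r$ is therefore
\begin{equation}\label{D}
D=\begin{cases}\{P_1^-=P_2^+\}&\text{in Case I},\\
\{P_1^-=P_2^+\}+\{a_2=\sigma a_1\}&\text{in Case II}.\end{cases}
\end{equation}
The two parts in Case II are disjoint. Multiplied by a local equation of $D$, the matrix $\check r$ is holomorphic and nowhere zero.

Finally, at $a_1=a_2$ the off-diagonal entries of $M$ vanish, and so does $\kappa$. The rows of $M$ sum to one, so
\begin{equation}\label{reg}
\check r(\Delta;a,a)=1 .
\end{equation}

\section{Vertex models and their geometry}\label{S5}

The operators $\check r$ do not yet solve Eq.~(\ref{YB}), because they depend on the height. Weights over a changing classical background also occur at roots of unity \cite{BBR}. There one obtains vertex models by choosing backgrounds that the exchange leaves fixed \cite{BS,TAR}, and we follow the same strategy.

We call a row $\ba=(a_1,\dots,a_m)$ \emph{closed} if its $2m$ points are distinct and
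\begin{equation}\label{closed}
a_1+\dots+a_m=\operatorname{div}F
\end{equation}
for some function $F$. In Case II we also require that $F(\infty_+)=F(\infty_-)$ and that the $u_i$ are distinct. By Eq.~(\ref{period}), adding a closed row to the height changes neither $p,q$ nor the sites. It therefore leaves $\check r$ unchanged.

Let $X$ be a smooth irreducible family of closed rows, and put $W=V^{\otimes m}$. We define $\R(\ba,\bb)$ as the product of the $m^2$ operators $\check r$ that turn the row $(\ba,\bb)$ at height zero into $(\bb,\ba)$. It is rational on $X\times X$. The two sides of Eq.~(\ref{YB}) perform the same permutation of $3m$ rapidities, so Eq.~(\ref{YB}) holds.

To prove regularity, note that no pair $(a_i,a_j)$ from a closed row lies on $D$. Since $e$ is general, we may shrink $X$ so that all exchanges in all rearrangements of $(\ba,\ba)$ are holomorphic. We can interchange the two copies of $\ba$ in three steps: pass to the row $(a_1,a_1,\dots,a_m,a_m)$, exchange the equal neighbours, and undo the first step. The middle step is the identity by Eq.~(\ref{reg}). Hence $\R(\ba,\ba)=1$.

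We now compute $h_{\R}$. The operator $\R$ fixes $\phi_1^{\otimes2m}$, so one of its entries is identically one. It follows that $\varphi^*\mathcal O(1)$ is the bundle of the polar divisor of $\R$. In Appendix B we show that the zeros of the theta functions produce no poles, and that the poles (\ref{D}) do not cancel in the product. More precisely, apart from components that do not dominate both factors, the polar divisor of $\R$ is
\begin{equation}\label{polar}
\sum_{i,j=1}^m(a_i\times a_j)^*D,
\end{equation}
where the entries $a_i$ are regarded as maps on $X$. By Eq.~(\ref{closed}) we can define
\begin{equation}
\omega=\sum_i(P_i^-)_*=\sum_i(P_i^+)_*:\ \Alb(X)\longrightarrow\Jac(C).
\end{equation}
By Eq.~(\ref{funct}), the part $\{P_1^-=P_2^+\}$ of $D$ contributes $\omega^\vee\omega$ to $h_{\R}$. Here $\omega^\vee=\sum_i(P_i^\pm)^*$ is the dual homomorphism.

\medskip
\noindent$\bullet$ Proof of (I).

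Take $m=g+1$. A general divisor $\sum P_i^-$ of degree $g+1$ moves in a pencil without base points. Any general member $\sum P_i^+$ of this pencil completes it to a closed row. Some irreducible component of the variety of closed rows therefore dominates $C^m$, and on its smooth part $\omega$ is surjective. By the Lefschetz theorem, $\omega$ remains surjective on a general curve section, which we take as $X$. Then $\omega^\vee$ has finite kernel, and the image of $h_{\R}=\omega^\vee\omega$ is isogenous to $\Jac(C)$. This proves (I).

\medskip
\noindent$\bullet$ Proof of (II).

Take $m=g+2$. We look for monic polynomials $H,K$ of degree $m$ and a number $c\ne0$ such that
\begin{equation}\label{pell}
K(u)^2-\eta^2c^2f(u)=H(u)H(u-\eta),
\end{equation}
and such that $H(u)H(u-\eta)f(u)$ has simple roots. If $u_i$ are the roots of $H$, put
\begin{equation}\label{points}
P_i^-=\Big(u_i,\ \frac{K(u_i)}{\eta c}\Big),\qquad P_i^+=\Big(u_i+\eta,\ -\frac{K(u_i+\eta)}{\eta c}\Big).
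\end{equation}
The function $F=(K+\eta cy)/H$ has divisor $\sum(P_i^+-P_i^-)$ and equals one at $\infty_\pm$. These points thus form a closed row.

To solve Eq.~(\ref{pell}), set
\begin{equation}
H_0=\frac{H(u)+H(u-\eta)}2,\qquad H_1=\frac{H(u)-H(u-\eta)}{2\eta},\qquad K=H_0+\eta^2G,
\end{equation}
with $\deg G\le m-2$. The equation becomes a system of $2m-1$ quadrics in the $2m$ unknowns $(H,G,c)$,
\begin{equation}\label{quad}
2H_0G+\eta^2G^2+H_1^2=c^2f .
\end{equation}
At $\eta=0$ it reads $2HG=c^2f-H'^2/4$. If $H$ has simple roots, this determines $G$ and leaves the $m$ conditions $f(u_i)=H'(u_i)^2/4c^2$. For large $c$ they have a nondegenerate solution in which the $u_i$ are close to, but different from, $m$ distinct roots of $f$.

The implicit function theorem continues this solution holomorphically in $(c,\eta)$, and for small $\eta\ne0$ the condition of simple roots holds. The nondegenerate solutions that satisfy this condition therefore form a nonempty variety which is \'etale over the $(c,\eta)$ plane. For all but finitely many $\eta$ its fibre is a nonempty smooth curve. We take as $X$ a component of this curve, choosing the one just constructed when $\eta$ is small.

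We next let $\eta\to0$, with $c$ as the spectral parameter. Both points in Eq.~(\ref{points}) tend to $(u_i,-H'(u_i)/2c)$, so $1/S_\Delta(P_i^+,P_i^-)=O(\eta)$. For generic values of the two spectral parameters, $p$, $q$ and the vectors $\zeta$ are then $O(\eta)$. We obtain
\begin{equation}
M=\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\eta),\qquad
N=\begin{pmatrix}-1+O(\eta)&O(\eta^2)\\O(1)&1+O(\eta)\end{pmatrix}.
\end{equation}
Replacing the basis vectors $\psi_\beta$ by $\eta^{-1/2}\psi_\beta$ makes both off-diagonal entries of $N$ of order $\eta$. Each $\check r$ is then the graded permutation up to $O(\eta)$, and hence $\R=\Pi+O(\eta)$.

To find $\A(\R)$, assume that $f(u)$ and $f(u+\eta)$ are coprime, so that $C_\eta$ has genus $2g+1$. The curve $T$ is a Galois cover of the $u$-line with group $\{1,\sigma_-,\sigma_+,\sigma\}$, where $\sigma_\pm$ applies $\iota$ to $P^\pm$. Its three intermediate quotients are the maps $P^\pm:T\to C$ and
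\begin{equation}
\rho:T\to C_\eta,\qquad \rho(a)=\big(u(P^-),\ y(P^-)\,y(P^+)\big).
\end{equation}
On $\Jac(T)$ we have $\rho^*\rho_*=1+\sigma$, $(P^\pm)^*(P^\pm)_*=1+\sigma_\mp$ and $1+\sigma_-+\sigma_++\sigma=0$. Therefore
\begin{equation}\label{sigma}
2\sigma=\rho^*\rho_*-(P^-)^*(P^-)_*-(P^+)^*(P^+)_* .
\end{equation}
Put $\tau=\sum_i(a_i)_*:\Alb(X)\to\Jac(T)$. Eq.~(\ref{polar}) gives $h_{\R}=\omega^\vee\omega+\tau^\vee\sigma\tau$. Since $(P^\pm)_*\tau=\omega$, the contribution of $\Jac(C)$ cancels by Eq.~(\ref{sigma}), and we are left with
\begin{equation}\label{final}
2h_{\R}=(\rho_*\tau)^\vee(\rho_*\tau).
\end{equation}

The homomorphism $\rho_*\tau$ is not zero. Otherwise the holomorphic differentials of $C_\eta$ would give, along $X$,
\begin{equation}
\sum_{i=1}^m\frac{u_i^k\,du_i}{y(P_i^-)\,y(P_i^+)}=0,\qquad k=0,\dots,2g .
\end{equation}
The $u_i$ are distinct and $m\le2g+1$, so all $du_i$ would vanish. The row would then be constant, and with it $F$ and $c$. This is impossible because $c$ is a local coordinate on $X$. If $\Jac(C_\eta)$ is simple, $\rho_*\tau$ is therefore surjective, and by Eq.~(\ref{final}) $\A(\R)$ is isogenous to $\Jac(C_\eta)$.

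It remains to prove simplicity, for which we use a standard monodromy argument. Take as parameters $\eta$ and the roots $e_1,\dots,e_{2g+2}$ of $f$. For $i\ne j$, a loop around the hyperplane $e_i=e_j-\eta$ acts on $H_1(C_\eta,\mathbb Z)$ as the square of the transvection along a vanishing cycle $\gamma_{ij}$. Modulo two, homology classes are even sets of branch points up to complement, and $\gamma_{ij}$ is the pair $\{e_i,e_j-\eta\}$. Since $2g+2\ge4$, these pairs are the edges of a connected graph on all the branch points. Hence the $\gamma_{ij}$ span the homology modulo two, and so also over $\mathbb Q$. Two of them with a common vertex have odd intersection number.

Consider a nonzero rational subspace that is stable under a subgroup of finite index in the monodromy group. It is stable under a power of each transvection, so it contains every $\gamma_{ij}$ to which it is not orthogonal. It thus contains one of them, and by connectedness all of them.

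At a very general point, every endomorphism of $\Jac(C_\eta)$ extends over the universal cover of the parameter space. Monodromy acts on the lattice of these endomorphisms and preserves the positive Rosati form, so it acts through a finite group. An Abelian subvariety is the image of an endomorphism, and its rational homology is therefore stable under a subgroup of finite index. By the preceding paragraph it is zero or everything. This completes the proof of (II).

\section{Conclusions}\label{S6}

The map from pairs of spectral parameters to R-matrix weights determines an Abelian variety that cannot be removed by enlarging the solution. We have shown that the Yang--Baxter equation puts no restriction on its simple factors. We have also shown that simple factors of unbounded dimension occur with interacting weights, a continuous coupling and a classical limit, so roots of unity are not needed for higher genus. There is no conflict with \cite{BD}, which concerns simple Lie algebras. Our classical limit is graded, and at $\eta=0$ the curve (\ref{Ceta}) breaks into two rational curves.

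Our results have two limitations. The dimension of $W$ grows exponentially with the genus, and we do not know the smallest possible value. Moreover, the interacting solutions involve only hyperelliptic curves, because Eq.~(\ref{res}) must have two terms to match the two-component vectors in Eq.~(\ref{Q}). It would be interesting to replace the $u$-line by an elliptic curve, and to diagonalize the transfer matrices of the models in (II).

\section*{Appendix A: Intertwining Relations}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Eq.~(\ref{inter}). Put $k_i=\xi_iw$, $l_i=\det(\zeta_i,w)$ and $Q=Q_{\alpha\beta}(w)$. From Eq.~(\ref{Q}), with no summation over repeated indices,
\begin{equation}
\begin{aligned}
Q\,\phi_\gamma\phi_\gamma&=\epsilon_{\alpha\gamma}(k_1\psi_\beta\phi_\gamma+k_2\phi_\gamma\psi_\beta),&
Q\,\Phi&=-k_1\psi_\beta\phi_\alpha+k_2\phi_\alpha\psi_\beta,\\
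Q\,\psi_\gamma\psi_\gamma&=\epsilon_{\beta\gamma}(-l_2\psi_\gamma\phi_\alpha+l_1\phi_\alpha\psi_\gamma),\quad&
Q\,\Psi&=-l_2\psi_\beta\phi_\alpha-l_1\phi_\alpha\psi_\beta .
\end{aligned}
\end{equation}
On the odd vectors, with round brackets on indices denoting the symmetric part,
\begin{align}
Q(s\,\psi_\delta\phi_\gamma+t\,\phi_\gamma\psi_\delta)
={}&\epsilon_{\beta\delta}(sl_1+tl_2)\,\phi_{(\alpha}\phi_{\gamma)}
+\epsilon_{\alpha\gamma}(tk_1-sk_2)\,\psi_{(\beta}\psi_{\delta)}\nonumber\\
&+\tfrac12\epsilon_{\alpha\gamma}\epsilon_{\beta\delta}\big[(sl_1-tl_2)\Phi+(sk_2+tk_1)\Psi\big].
\end{align}
By $\mathrm G$-invariance, the conditions that involve symmetric tensors are
\begin{equation}
\begin{aligned}
M\binom{k_1}{k_2}&=\binom{k_1'}{k_2'},& (l_1',l_2')M&=(l_1,l_2),\\
M\binom{-l_2}{l_1}&=d\binom{-l_2'}{l_1'},\qquad& (-k_2',k_1')M&=d\,(-k_2,k_1).
\end{aligned}
\end{equation}
The first line is Eq.~(\ref{exch}), and the second follows from it because $d=\det M$. The conditions that involve $\Phi$ and $\Psi$ are
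\begin{equation}\label{singlet}
M\Omega=\Omega'N,\qquad N\operatorname{adj}\Omega=(\operatorname{adj}\Omega')M,\qquad
\Omega=\begin{pmatrix}-k_1&-l_2\\k_2&-l_1\end{pmatrix}.
\end{equation}

Let $\chi=\det(\xi_1,\xi_2)$, which we may assume nonzero. Then $\chi'=d\chi$ and $\chi\det(\zeta_1,\zeta_2)=\eta^2-\lambda\mu$. Eq.~(\ref{N}) gives
\begin{equation}
\det N=d\,[(1+\kappa v)^2-\kappa^2\lambda\mu]=d .
\end{equation}
The second relation in Eq.~(\ref{singlet}) thus follows from the first by taking adjugates.

To prove the first, we use $\chi l_1=\eta k_2-\mu k_1$ and $\chi l_2=\lambda k_2-\eta k_1$. With $k=(k_1,k_2)^t$, the columns of $\Omega$ are $Zk$ and $-\chi^{-1}[(\eta-v)Z+J]k$, where
\begin{equation}
Z=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
J=\begin{pmatrix}-v&\lambda\\-\mu&v\end{pmatrix}=u_1+u_2-A-B .
\end{equation}
Eq.~(\ref{conj}) gives $J'=MJM^{-1}$, and Eq.~(\ref{M}) gives $\tilde Z:=M^{-1}ZM=Z+\kappa J$. Since $v'=-v$, it suffices to check that
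\begin{equation}
\begin{aligned}
Z&=N_{11}\tilde Z-\frac{N_{21}}{d\chi}\big[(\eta+v)\tilde Z+J\big],\\
-\frac{(\eta-v)Z+J}{\chi}&=N_{12}\tilde Z-\frac{N_{22}}{d\chi}\big[(\eta+v)\tilde Z+J\big].
\end{aligned}
\end{equation}
Substitute $Z=\tilde Z-\kappa J$ and compare the coefficients of $J$ and $\tilde Z$. The first line holds with $N_{21}=\kappa d\chi$ and $N_{11}=1+\kappa(\eta+v)$. The second holds with $N_{22}=d[1-\kappa(\eta-v)]$ and
\begin{equation}
\chi N_{12}=2v-\kappa(\eta^2-v^2)=\kappa(\lambda\mu-\eta^2).
\end{equation}
These are the entries of Eq.~(\ref{N}).

\section*{Appendix B: Base Points and Poles}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Both results of this appendix rest on one observation. It adapts a lemma of Kang, Kashiwara, Kim and Oh on quantum affine algebras \cite{KKKO}.

By a \emph{module} we mean a finite-dimensional space $U$ with an operator $L_U(z):W\otimes U\to U\otimes W$ that is rational and generically invertible in $z\in X$. A submodule is a subspace $U_0$ with $L_U(z)(W\otimes U_0)\subset U_0\otimes W$, and a morphism is a linear map that intertwines the operators $L(z)$. Tensor products are defined by $L_{U'\otimes U}=(1\otimes L_U)(L_{U'}\otimes1)$. The observation is the following.

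\begin{itemize}
\item[$(*)$] \emph{Let $U$ be simple and let $\Theta$ be a nonzero morphism defined on $U'\otimes U$. Then $\Theta(U'\otimes x)=0$ implies $x=0$. The same holds with the factors in the opposite order.}
\end{itemize}

Indeed, let $U_0$ be the space of such $x$. The kernel of $\Theta$ is a submodule and $L_{U'}$ is generically surjective, so
\begin{equation}
U'\otimes L_U(W\otimes U_0)=L_{U'\otimes U}(W\otimes U'\otimes U_0)\subset\ker\Theta\otimes W .
\end{equation}
Hence $U_0$ is a submodule. It is proper because $\Theta\ne0$, and so it is zero. For the opposite order one uses the inverse operators.

It follows from $(*)$ that $(\Theta\otimes1)(1\otimes\Theta')\ne0$ for every nonzero linear map $\Theta'$ with values in a space $U\otimes U''$. The mirror statement holds as well.

\medskip
\noindent$\bullet$ The map (\ref{map}) is a morphism.

For any regular solution, $L(z)=\R(z,a)$ makes $W$ a module $W_a$. It is simple, because at $z=a$ a submodule must satisfy $W\otimes U_0\subset U_0\otimes W$.

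Let $\Theta$ and $\Theta'$ be nonzero limits of scalar multiples of $\R$ along two sequences $(a_n,c_n)$ and $(a_n',c_n')$ that tend to $(a,c)$. By Eq.~(\ref{YB}) they are morphisms from $W_a\otimes W_c$ to $W_c\otimes W_a$. We show that they are proportional.

Suppose first that $c_n=c_n'$. Since $\R(a_n,a_n')\to1$, Eq.~(\ref{YB}) gives
\begin{equation}\label{pencil}
\Theta'_{12}\Theta_{23}=\Theta_{12}\Theta'_{23}.
\end{equation}
This relation then holds for any two members of the span of $\Theta$ and $\Theta'$. If $\Theta x=0$, it gives $\Theta_{12}(W\otimes\Theta'x)=0$, and so $\Theta'x=0$ by $(*)$. All nonzero members of the span thus have the same kernel. When $a_n=a_n'$ we find $\Theta'_{23}\Theta_{12}=\Theta_{23}\Theta'_{12}$ instead, with the same conclusion.

Applying this to the regular solution $\R(b,a)^t$, we see that in either case the images agree as well. So $\Theta$ and $\Theta'$ induce isomorphisms between the same two spaces. For some number $s$ the map induced by $\Theta'-s\Theta$ is singular, which forces $\Theta'=s\Theta$.

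For arbitrary sequences, we perturb them slightly so that $\R(a_n',c_n)$ is defined and nonzero, and we compare both with a projectively convergent subsequence of the latter. Thus $\varphi$ has a single limit at $(a,c)$. As $X\times X$ is smooth, $\varphi$ is defined there by Zariski's main theorem.

\medskip
\noindent$\bullet$ Proof of Eq.~(\ref{polar}).

Let $Z\subset X\times X$ be a prime divisor that dominates both factors. Write $\R_\Delta$ for the operator built like $\R$, but at height $\Delta$.

We first show that the height may be taken general. Place a general rapidity $a_0$ to the left of $(\ba,\bb)$, and let $\Lambda(\ba,\bb)$ be the product that moves it to the right end. Then
\begin{equation}
\big(\R_\Delta(\ba,\bb)\otimes1\big)\,\Lambda(\ba,\bb)=\Lambda(\bb,\ba)\,\big(1\otimes\R_{\Delta+a_0}(\ba,\bb)\big).
\end{equation}
The rows are closed, so $\Lambda$ is a product of two generically invertible factors, one depending only on $\ba$ and the other only on $\bb$. It is therefore holomorphic and invertible at a general point of $Z$. Hence $\R_\Delta$ and $\R_{\Delta+a_0}$ have the same order along $Z$.

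A sum of sufficiently many general rapidities is a general point of $\Jac(C)$. This is clear in Case I. In Case II it holds because $T$ is irreducible and the differences $a-\sigma_+a=P^+-\iota P^+$ generate $\Jac(C)$. After fixing a general point $(\ba,\bb)$ of $Z$, we may thus choose $\Delta$ so that none of the finitely many theta functions used below vanishes there.

Let $t$ be a local equation of $Z$, and let $n_{ij}$ be the multiplicity of $Z$ in the $(i,j)$ term of Eq.~(\ref{polar}). By section \ref{S4}, the factor that exchanges $a_i$ and $b_j$ is $t^{-n_{ij}}$ times a holomorphic matrix whose value $\Theta_{ij}$ at our point is nonzero. We must show that the product of the $\Theta_{ij}$ is nonzero.

Each $a_i$ or $b_j$, at each height that occurs, makes $V$ a module. Its operator $L(z)$ is the product that moves a closed row $z\in X$ across that rapidity. This product is holomorphic and invertible at $z=\ba$ or at $z=\bb$, respectively. Adding $z$ to the height does not change $\check r$, so the Yang--Baxter relation makes each $\check r$ a morphism. By continuity each $\Theta_{ij}$ is a morphism too.

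At each of these heights, regularity shows that the modules of the whole rows $\ba$ and $\bb$ are simple. The module of a single $b_j$ is also simple, because it is a tensor factor of the module of $\bb$ at a shifted height.

Now fix $j$, and move $b_j$ to the left across $a_m,\dots,a_1$. At each step $(*)$ applies with $U$ the module of $b_j$. The product of $\Theta_{mj},\dots,\Theta_{1j}$ is therefore a nonzero morphism, which exchanges the whole row $\ba$ with $b_j$. Next compose these morphisms for $j=1,\dots,m$. At each step the mirror form of $(*)$ applies with $U$ the module of $\ba$. The full product is thus nonzero, and the order of the pole of $\R$ along $Z$ is exactly $\sum n_{ij}$.

\end{document}
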